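\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title[Planar S-systems]{Planar S-systems: the marginal case of permanence, and five limit cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the case that Boros and Hofbauer left open in their study of permanence of planar S-systems. Permanence is thereby decided by explicit inequalities for all values of the parameters. We also show that a planar S-system can have five limit cycles.
\end{abstract}

\maketitle

\section{Introduction}

S-systems go back to Savageau's work on biochemical networks \cite{Sav}. Each rate of change is a production term minus a degradation term, and both are monomials with real exponents. In the planar case, global stability and the center problem were treated by Boros, Hofbauer, M\"uller and Regensburger \cite{BHMR}. Boros and Hofbauer \cite{BH} then determined which planar S-systems are permanent, apart from one marginal case: there is a heteroclinic cycle at infinity, and the products of its outgoing and of its incoming eigenvalues are equal.

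In this paper we resolve that case. Permanence is decided there by a second explicit quantity or, if this vanishes too, by the trace of the Jacobian matrix at the equilibrium. The proof rests on an expansion of the return map near infinity. Such expansions were used to study neutral polycycles by Gasull, Ma\~nosa and Ma\~nosas \cite{GMM}, Mar\'in and Villadelprat \cite{MV}, and Queiroz Arakaki and Santana \cite{QS}. Those papers deal with smooth vector fields and hyperbolic saddles. Here the exponents are arbitrary reals and the corners need not be hyperbolic, so we derive the estimates directly.

Finally, we construct a planar S-system with five limit cycles. Earlier examples have one \cite{DFFS}, two \cite{BHMR} and three \cite{BH}, and we know of none with more. As a consequence, a planar polynomial vector field with four monomials can have twenty limit cycles.

\section{Planar S-systems}

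We consider the ODE
\begin{equation}\label{eq:S}
\dot x_i=k_i\,x_1^{g_{i1}}x_2^{g_{i2}}-l_i\,x_1^{h_{i1}}x_2^{h_{i2}}\qquad(i=1,2)
\end{equation}
on the open positive quadrant, with $k_i,l_i>0$ and real exponents. It is \emph{permanent} if some compact forward invariant subset of the state space attracts every orbit. This requires a positive equilibrium $x^*$. Suitable positive multiples $u,v$ of $\log(x_1/x_1^*)$, $\log(x_2/x_2^*)$ then satisfy
\begin{equation}\label{eq:exp}
\dot u=\e^{a_1u+b_1v}-\e^{a_2u+b_2v},\qquad
\dot v=\e^{a_3u+b_3v}-\e^{a_4u+b_4v},
\end{equation}
and every ODE of this form arises, see \cite[Section 2]{BH}. Its Jacobian matrix at the origin is
\[
J=\begin{pmatrix}a_1-a_2&b_1-b_2\\ a_3-a_4&b_3-b_4\end{pmatrix}.
\]

Suppose that $\det J>0$ and $J_{11}J_{22}<0$. Exchanging $u$ and $v$ and then replacing $v$ by $-v$, if necessary, we arrive at
\begin{equation}\label{eq:std}
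\det J>0,\qquad \sgn J=\begin{pmatrix}+&-\\+&-\end{pmatrix}.
\end{equation}
Under \eqref{eq:std}, put $\lambda=a_1-a_2>0$, $\mu=b_4-b_3>0$, and
\begin{gather*}
\alpha_1=\frac{a_3-a_1}{\lambda},\quad \alpha_2=\frac{a_2-a_4}{\lambda},\quad
\beta_1=\frac{b_3-b_1}{\mu},\quad \beta_2=\frac{b_2-b_4}{\mu},\\
\kappa=\mu/\lambda,\qquad A=1+\alpha_1+\alpha_2,\qquad B=1+\beta_1+\beta_2.
\end{gather*}
Then $\tr J=\lambda(1-\kappa)$ and $\det J=\lambda\mu(AB-1)$. After rescaling $u$ and $v$ by $\lambda$ and $\mu$ and dividing by a positive function, the ODE~\eqref{eq:exp} reads
\begin{equation}\label{eq:nf}
\dot u=\e^{u-\beta_1v}-\e^{(1+\beta_2)v},\qquad
\dot v=\kappa\big(\e^{(1+\alpha_1)u}-\e^{v-\alpha_2u}\big).
\end{equation}
We will use two symmetries of the family \eqref{eq:exp}, cf.\ \cite[Section 2.2]{BHMR}.
\begin{enumerate}
\item[(S1)] The map $(u,v)\mapsto(-u,-v)$ exchanges $\alpha_1\leftrightarrow\alpha_2$ and $\beta_1\leftrightarrow\beta_2$.
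\item[(S2)] The map $(u,v,t)\mapsto(-v,-u,-t)$ exchanges $\alpha_i\leftrightarrow\beta_i$ and $\lambda\leftrightarrow\mu$.
\end{enumerate}

When all $\alpha_i,\beta_i$ are nonnegative, there is a heteroclinic cycle at infinity. Its stability is governed by the eigenvalues
\begin{equation}\label{eq:pq}
\begin{split}
(p_1,p_2,p_3,p_4)&=\big(\lambda\alpha_1,\ \mu(1+\beta_2),\ \lambda\alpha_2,\ \mu(1+\beta_1)\big),\\
(q_1,q_2,q_3,q_4)&=\big(\mu\beta_1,\ \lambda(1+\alpha_1),\ \mu\beta_2,\ \lambda(1+\alpha_2)\big),
\end{split}
\end{equation}
through the number
\[
L_\infty=p_1p_2p_3p_4-q_1q_2q_3q_4=\lambda^2\mu^2(\alpha_1\alpha_2B-\beta_1\beta_2A).
\]
The following theorem restates Lemma 3.1, Theorems 3.2--3.4 and Lemma 5.11 of \cite{BH} in this notation.

\begin{theorem}[Boros and Hofbauer]\label{thm:BH}
For the ODE~\eqref{eq:exp}, the following hold.
\begin{enumerate}[(i)]
\item Permanence implies $\det J>0$.
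\item Let $\det J>0$ and $J_{11}J_{22}\ge0$. The ODE is permanent if and only if $J_{11},J_{22}<0$, or $J_{11}=0>J_{22}$ and $(a_3-a_1)(a_1-a_4)\ge0$, or $J_{22}=0>J_{11}$ and $(b_2-b_3)(b_3-b_1)\ge0$.
\item Assume \eqref{eq:std} and $\min(\alpha_1,\alpha_2,\beta_1,\beta_2)<0$. The ODE is permanent if and only if, for $i=1,2$, both $\alpha_i\ge0$ and $\beta_i+\alpha_iB\ge0$ hold and, whenever $\beta_i+\alpha_iB=0$,
\[
\kappa B>\frac{\alpha_i^{\alpha_i}}{(1+\alpha_i)^{1+\alpha_i}}\ \text{ if }\alpha_i>0,\qquad \kappa B\ge1\ \text{ if }\alpha_i=0.
\]
\item Assume \eqref{eq:std} and $\alpha_1,\alpha_2,\beta_1,\beta_2\ge0$. The ODE is permanent if $L_\infty>0$ and is not permanent if $L_\infty<0$. If $\alpha_i=\beta_i=0$ for some $i$, it is permanent if and only if $\tr J<0$.
\end{enumerate}
\end{theorem}

\section{Main results}

What Theorem~\ref{thm:BH} leaves open is $L_\infty=0$ in (iv). This equation splits into three cases, and in each of them we define a number $M_\infty$.
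\begin{enumerate}
\item[(A)] All of $\alpha_1,\alpha_2,\beta_1,\beta_2$ are positive. Let
\[
M_\infty=q_2q_3q_4\log\frac{q_1}{p_1}+p_1q_3q_4\log\frac{q_2}{p_2}
+p_1p_2q_4\log\frac{q_3}{p_3}+p_1p_2p_3\log\frac{q_4}{p_4}.
\]
\item[(B)] Either $\alpha_1=\beta_2=0<\alpha_2\beta_1$ or $\alpha_2=\beta_1=0<\alpha_1\beta_2$. Let $M_\infty=A-B$.
\item[(C)] $\alpha_i=\beta_i=0$ for some $i$. Let $M_\infty=0$.
\end{enumerate}
The next theorem is proved in Sections~\ref{sec:return} and~\ref{sec:proof}. Together with Theorem~\ref{thm:BH} (i)--(iii), it decides permanence for every planar S-system.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:std} and $\alpha_1,\alpha_2,\beta_1,\beta_2\ge0$. Then the ODE~\eqref{eq:exp} is permanent if and only if one of the following holds.
\begin{enumerate}[(i)]
\item $L_\infty>0$.
\item $L_\infty=0$ and $M_\infty>0$.
\item $L_\infty=M_\infty=0$ and $\tr J<0$.
\end{enumerate}
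\end{theorem}

Our second result, proved in Section~\ref{sec:five}, concerns the S-system which in logarithmic coordinates is
\begin{equation}\label{eq:five}
\dot x=\e^{x+(1-b)y}-\e^{-ny},\qquad \dot y=\kappa\big(\e^{-mx}-\e^{(1-a)x+y}\big).
\end{equation}

\begin{theorem}\label{thm:five}
Let
\begin{equation}\label{eq:param}
a=\frac12,\qquad b=\frac12+\theta\,\frac{\log n}{8n},\qquad m=2n.
\end{equation}
For every sufficiently large $n$ there is a $\theta\in(\frac32,3)$ such that, for all $\kappa<1$ close enough to $1$, the ODE~\eqref{eq:five} has at least five limit cycles, three of which are asymptotically stable. The same is then true of all S-systems with nearby parameters.
\end{theorem}

Gasull and Santana \cite{GS} studied the number of limit cycles of polynomial vector fields in terms of the total number of monomials, and obtained twelve with four monomials. Reflecting in the axes, as they do, we get the following.

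\begin{corollary}
There is a planar polynomial vector field with four monomials and at least twenty limit cycles.
\end{corollary}
\begin{proof}
By the last sentence of Theorem~\ref{thm:five}, we may take $a,b,m,n$ rational. Put $X=\e^{x/N}$ and $Y=\e^{y/N}$, where $N,Na,Nb,Nm,Nn$ are even integers, and multiply the vector field by a large even power of $XY$. The result is polynomial, has four monomials, and is symmetric in both axes. It thus has five limit cycles in each quadrant.
\end{proof}

\section{The return map near infinity}\label{sec:return}

We first record how a return map decides permanence.

\begin{lemma}\label{lem:perm}
Let $\Sigma$ be a ray from the origin, with a coordinate $D$ that increases to infinity along it. Suppose that $\Sigma$ is transversal to the flow far out, that for large $D$ the orbit through $D$ first returns to $\Sigma$ at $P(D)$ after one turn around the origin, and that the distance of this arc from the origin tends to infinity with $D$. If $P(D)<D$ for all large $D$, the ODE is permanent. If $P(D)\ge D$ for all large $D$, it is not.
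\end{lemma}
\begin{proof}
Let $P(D)<D$ for $D\ge D_0$. The arc from $D$ and the segment $[P(D),D]$ bound a compact forward invariant set $\Omega_D$. These sets exhaust the plane, and $\Omega_D\setminus\Omega_{D_0}$ is covered by the arcs starting in $[D_0,D]$. Since $P$ is continuous, the iterates of any $D\ge D_0$ eventually fall below $D_0$. Hence every orbit enters $\Omega_{D_0}$. In the second case, there are forward orbits that stay arbitrarily far from the origin.
\end{proof}

From now on, indices $k$ are taken modulo $4$. We number the terms of the ODE~\eqref{eq:exp} in the order in which they dominate along a large orbit:
\[
w_1=\e^{a_1u+b_1v},\quad w_2=\e^{a_3u+b_3v},\quad w_3=\e^{a_2u+b_2v},\quad w_4=\e^{a_4u+b_4v}.
\]
With $(d_1,d_2,d_3,d_4)=(-v,u,v,-u)$ we have $d_{k+2}=-d_k$ and
\begin{equation}\label{eq:cyclic}
\dot d_k=w_{k-1}-w_{k+1},\qquad w_{k+1}/w_k=\e^{p_kd_{k+1}-q_kd_k}.
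\end{equation}
For the rest of this section, all $p_k$ and $q_k$ are positive. The rays
\[
\Sigma_k=\{d_k>0,\ w_k=w_{k+1}\}
\]
lie one in each quadrant. They divide the plane into four closed cones, and $C_k$ denotes the one between $\Sigma_{k-1}$ and $\Sigma_k$. Put
\begin{gather*}
f_k=\frac{w_{k+1}}{w_k},\quad g_k=\frac{w_{k-1}}{w_k},\quad h_k=\frac{w_{k+2}}{w_k},\quad
F_k=1+\frac{q_k}{p_k}f_k,\quad G_k=1+\frac{p_{k-1}}{q_{k-1}}g_k,\\
Y_k^+=d_k+\frac{\log F_k}{q_k},\qquad Y_k^-=d_k+\frac{\log G_k}{p_{k-1}},\qquad Y_k=Y_k^++Y_k^--d_k.
\end{gather*}
In $C_k$ we have $f_k,g_k\le1$. Both $\e^{q_kY_k^+}/q_k$ and $\e^{p_kY_{k+1}^-}/p_k$ equal $\e^{q_kd_k}/q_k+\e^{p_kd_{k+1}}/p_k$. Therefore, in the whole plane,
\begin{equation}\label{eq:corner}
p_kY_{k+1}^-=q_kY_k^+-\log\frac{q_k}{p_k}.
\end{equation}
Differentiation using \eqref{eq:cyclic} gives
\begin{equation}\label{eq:Ydot}
\dot Y_k^+=w_k\,\frac{g_k-f_kh_k}{F_k},\qquad \dot Y_k^-=w_k\,\frac{g_kh_k-f_k}{G_k}.
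\end{equation}

The next lemma describes the passage through one cone.

\begin{lemma}\label{lem:cone}
An orbit that starts on $\Sigma_{k-1}$ with $Y_k^-=D$ large crosses $C_k$ and leaves it transversally through $\Sigma_k$, with $Y_k^+=D+o(1)$. Along this arc, $d_k=D+O(1)$, $\dot d_{k+1}\ge w_k/2$, and
\begin{equation}\label{eq:Yerr}
\left|\frac{\mathrm dY_k}{\mathrm dd_{k+1}}\right|=O(f_kg_k+h_k).
\end{equation}
\end{lemma}
\begin{proof}
On $\Sigma_k$, both $d_{k+2}$ and $d_{k-1}$ are negative. By \eqref{eq:cyclic}, the ratios $w_{k+2}/w_{k+1}$ and $w_{k-1}/w_k$ decay exponentially along this ray. Hence, far out on $\Sigma_k$,
\[
(\log f_k)^{\textstyle\cdot}=p_k(w_k-w_{k+2})+q_k(w_{k+1}-w_{k-1})>0.
\]
Moreover, the linear functions $\log(f_kg_k)$ and $\log h_k$ are negative on both rays bounding $C_k$. So they are at most $-cd_k$ in $C_k$, for some $c>0$. Far out in $C_k$ we thus have $\dot d_{k+1}=w_k(1-h_k)\ge w_k/2$. By \eqref{eq:Ydot},
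\[
\frac{\dot Y_k}{w_k}=f_k\Big(1-\frac1{G_k}\Big)-g_k\Big(1-\frac1{F_k}\Big)+h_k\Big(\frac{g_k}{G_k}-\frac{f_k}{F_k}\Big),
\]
and \eqref{eq:Yerr} follows.

In $C_k$ we have $d_{k+1}=O(d_k)$ and $Y_k=d_k+O(1)$. As long as the orbit stays in $C_k$ with $D/2\le d_k\le2D$, the function $Y_k$ varies by $O(D\e^{-cD/2})$. The orbit therefore cannot leave this range of $d_k$ within $C_k$. Since $d_{k+1}$ increases, it reaches $\Sigma_k$. Finally,
\begin{equation}\label{eq:Yends}
Y_k-Y_k^-=O(f_k),\qquad Y_k-Y_k^+=O(g_k).
\end{equation}
The first difference is $o(1)$ at the entry point, and the second is $o(1)$ at the exit point.
\end{proof}

Composing the four passages by means of \eqref{eq:corner}, we find that the return map on $\Sigma_4$, in the coordinate $D=Y_1^-$, is
\begin{equation}\label{eq:P}
P(D)=D-\frac{L_\infty D+M_\infty}{p_1p_2p_3p_4}+o(1),
\end{equation}
where $M_\infty$ is given by the formula in (A).

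\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Theorem~\ref{thm:BH} (iv), it suffices to treat $L_\infty=0$ in the cases (A) and (B). In case (A) with $M_\infty\ne0$, the claim follows from \eqref{eq:P} and Lemma~\ref{lem:perm}. We now turn to case (A) with $M_\infty=0$.

Since $L_\infty=0$, there are $r_1,\dots,r_4>0$, unique up to a common factor, with
\[
\omega_k:=q_kr_k=p_kr_{k+1}\quad\text{for all }k.
\]
From \eqref{eq:pq} we get
\begin{equation}\label{eq:omega}
\lambda r_2=\omega_2-\omega_1,\quad \lambda r_4=\omega_4-\omega_3,\quad
\mu r_1=\omega_4-\omega_1,\quad \mu r_3=\omega_2-\omega_3.
\end{equation}
In particular, $\omega_1$ and $\omega_3$ are smaller than $\omega_2$ and $\omega_4$, and we may normalize by
\begin{equation}\label{eq:norm}
\lambda(r_2+r_4)=\mu(r_1+r_3)=1.
\end{equation}
The number $M_\infty$ is a positive multiple of
\begin{equation}\label{eq:K}
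K=\sum_{k=1}^4\frac1{\omega_k}\log\frac{q_k}{p_k}.
\end{equation}
The symmetry (S1) shifts $k$ by $2$, and (S2) exchanges $p_k\leftrightarrow q_{2-k}$. Both therefore preserve the condition $L_\infty=M_\infty=0$.

The next lemma relates the trace to the smallest of $\alpha_1,\alpha_2,\beta_1,\beta_2$.

\begin{lemma}\label{lem:alg}
Assume (A) and $L_\infty=M_\infty=0$. If $\{\alpha_1,\alpha_2\}=\{\beta_1,\beta_2\}$, then $\kappa=1$. Otherwise, one of $\alpha_1,\alpha_2,\beta_1,\beta_2$ is strictly smaller than the other three. If it is $\alpha_1$, then $\kappa<1$.
\end{lemma}
\begin{proof}
The equation $L_\infty=0$ says that
\[
\frac{\alpha_1}{1+\alpha_1}\cdot\frac{\alpha_2}{1+\alpha_2}=\frac{\beta_1}{1+\beta_1}\cdot\frac{\beta_2}{1+\beta_2}.
\]
Hence, if the minimum of the four numbers is attained twice, then $\{\alpha_1,\alpha_2\}=\{\beta_1,\beta_2\}$.

Let $\psi(x,y)=(\frac1x-\frac1y)\log(y-x)$ for $0<x<y$. Inserting $q_k/p_k=r_{k+1}/r_k$ and \eqref{eq:omega} into \eqref{eq:K}, we obtain
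\[
K=\Big(\frac1{\omega_1}+\frac1{\omega_3}-\frac1{\omega_2}-\frac1{\omega_4}\Big)\log\kappa
+\psi(\omega_1,\omega_2)+\psi(\omega_3,\omega_4)-\psi(\omega_1,\omega_4)-\psi(\omega_3,\omega_2).
\]
The coefficient of $\log\kappa$ is positive. The last four terms add up to $\int_{\omega_3}^{\omega_1}\!\int_{\omega_4}^{\omega_2}\psi_{xy}\,\mathrm dy\,\mathrm dx$, and
\[
\psi_{xy}=-\frac1{y^2(y-x)}-\frac1{x^2y}<0.
\]
So $K=0$ implies $\sgn\log\kappa=\sgn\big((\omega_1-\omega_3)(\omega_2-\omega_4)\big)$. By \eqref{eq:omega},
\[
\alpha_1=\frac{\omega_1}{\omega_2-\omega_1},\qquad \beta_1=\frac{\omega_1}{\omega_4-\omega_1},\qquad \beta_2=\frac{\omega_3}{\omega_2-\omega_3}.
\]
Thus $\omega_1-\omega_3$ has the sign of $\alpha_1-\beta_2$, and $\omega_2-\omega_4$ has the sign of $\beta_1-\alpha_1$. Consequently,
\[
\sgn\log\kappa=-\sgn\big((\alpha_1-\beta_1)(\alpha_1-\beta_2)\big),
\]
which gives both claims about $\kappa$.
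\end{proof}

The smallest of these numbers also determines the sign of the exponentially small remainder in the return map.

\begin{lemma}\label{lem:third}
Assume (A), $L_\infty=M_\infty=0$, and $\alpha_1<\min(\alpha_2,\beta_1,\beta_2)$. Then every orbit that starts far enough out on $\Sigma_3$ returns to $\Sigma_3$ strictly further out.
\end{lemma}
\begin{proof}
Start at $Q_3\in\Sigma_3$ with $Y_4^-=r_4R$ and $R$ large. Let $Q_4,Q_1,Q_2,Q_3'$ be the subsequent intersections with $\Sigma_4,\Sigma_1,\Sigma_2,\Sigma_3$. By Lemma~\ref{lem:cone} and \eqref{eq:corner}, $d_k=r_kR+O(1)$ on the arc in $C_k$. This arc thus lies within distance $O(1)$ of a side of the rectangle $\{d_j\le r_jR\text{ for all }j\}$.

At the entry point of $C_k$ we have $g_k=1$, and at the exit point $f_k=1$. The other ratios have the form $\e^{-\gamma R+O(1)}$ there. By \eqref{eq:cyclic} and \eqref{eq:norm}, the values of $\gamma$ are as follows.
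\[
\begin{array}{c|cc|cc}
 & f_k\text{ at entry} & h_k\text{ at entry} & g_k\text{ at exit} & h_k\text{ at exit}\\
k & p_k(r_{k-1}+r_{k+1}) & q_{k+2}(r_k+r_{k+2}) & q_{k-1}(r_{k-1}+r_{k+1}) & p_{k+1}(r_k+r_{k+2})\\ \hline
1 & \alpha_1 & \beta_2 & 1+\alpha_2 & 1+\beta_2\\
2 & 1+\beta_2 & 1+\alpha_2 & \beta_1 & \alpha_2\\
3 & \alpha_2 & \beta_1 & 1+\alpha_1 & 1+\beta_1\\
4 & 1+\beta_1 & 1+\alpha_1 & \beta_2 & \alpha_1
\end{array}
\]
Along each side of the rectangle, the logarithms of the ratios interpolate linearly between their values at the ends.

Call a quantity \emph{negligible} if it is $O(\e^{-\gamma R})$ for some $\gamma>\alpha_1$, and write $\approx$ for equality up to negligible terms. By the table, \eqref{eq:Yerr} and \eqref{eq:Yends},
\begin{equation}\label{eq:23}
Y_2^+(Q_2)\approx Y_2^-(Q_1),\qquad Y_3^+(Q_3')\approx Y_3^-(Q_2).
\end{equation}
Fix $\eps\in(0,r_1)$ with $q_3\eps<\beta_2-\alpha_1$. Let $Q_*$ be the point of the arc in $C_4$ where $d_1=(r_1-\eps)R$. Between $Q_3$ and $Q_*$, both $f_4g_4$ and $h_4$ are negligible. Between $Q_*$ and $Q_4$, the ratio $g_4=O(\e^{-(\beta_2-q_3\eps)R})$ is negligible. Hence
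\begin{equation}\label{eq:4}
Y_4^+(Q_*)\approx Y_4^-(Q_3).
\end{equation}

On the remaining arc, from $Q_*$ to $Q_1$, we use the function
\[
\Phi=\e^{q_1Y_1^-}+\frac{q_1}{p_1}\e^{p_1u}.
\]
We have $\e^{q_1Y_1^-}f_1=\e^{p_1u}G_1^{q_1/p_4}$, where $G_1>1$ and $q_1<p_4$. By \eqref{eq:Ydot}, therefore,
\[
\dot\Phi\ \ge\ q_1\e^{p_1u}\Big(w_1\big(1-G_1^{q_1/p_4-1}\big)-w_3\Big)\ \ge\ -p_1w_3\Phi.
\]
The integral of $w_3$ over this arc is negligible, because $w_3\le2g_4\dot d_1$ in $C_4$ and $w_3\le2h_1\dot d_2$ in $C_1$. So $\log\Phi$ decreases by at most a negligible amount.

At $Q_*$ we have $u=-r_4R+O(1)$ and, by \eqref{eq:corner}, $Y_1^-=r_1R+O(1)$. Since $p_1r_4+q_1r_1=p_1(r_4+r_2)=\alpha_1$, there is a $c>0$ with
\[
\log\Phi(Q_*)\ge q_1Y_1^-(Q_*)+c\,\e^{-\alpha_1R}.
\]
At $Q_1$ we have $\Phi=\e^{q_1d_1}\big(G_1^{q_1/p_4}+F_1-1\big)$ and $G_1\approx1$, so $\log\Phi(Q_1)\approx q_1Y_1^+(Q_1)$. For large $R$ it follows that
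\begin{equation}\label{eq:1}
Y_1^+(Q_1)\ge Y_1^-(Q_*)+\frac{c}{2q_1}\,\e^{-\alpha_1R}.
\end{equation}

Now \eqref{eq:corner} can be written as $Y_{k+1}^-/r_{k+1}=Y_k^+/r_k-\omega_k^{-1}\log(q_k/p_k)$, and these four shifts add up to $-K=0$. Combining this with \eqref{eq:23}, \eqref{eq:4} and \eqref{eq:1} gives $Y_4^-(Q_3')>Y_4^-(Q_3)$ for large $R$.
\end{proof}

We can now finish case (A) with $M_\infty=0$. If the strict minimum in Lemma~\ref{lem:alg} is $\alpha_1$ or, by (S1), $\alpha_2$, then $\tr J>0$ and large orbits spiral outwards. If it is $\beta_1$ or $\beta_2$, then (S2) shows that $\tr J<0$ and large orbits spiral inwards. If $\{\alpha_1,\alpha_2\}=\{\beta_1,\beta_2\}$, then $\tr J=0$. In this last situation, (S2) or its composition with (S1) leaves the parameters unchanged, so the ODE is reversible with respect to a line through the origin. Large orbits meet this line twice and are therefore closed. In each situation, Lemma~\ref{lem:perm} gives the claim.

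The next lemma covers case (B). By (S1), we may assume that $\alpha_1=\beta_2=0$, so that $M_\infty=\alpha_2-\beta_1$.

\begin{lemma}
Assume \eqref{eq:std} and $\alpha_1=\beta_2=0<\alpha_2,\beta_1$. Then the ODE~\eqref{eq:exp} is permanent if and only if either $\alpha_2>\beta_1$, or $\alpha_2=\beta_1$ and $\kappa>1$.
\end{lemma}
\begin{proof}
Here $p_1=q_3=0$, $p_2=\mu$ and $q_2=\lambda$. The rays $\Sigma_2,\Sigma_4$ and the functions $Y_1^-,Y_2^+,Y_3^-,Y_4^+$ involve only $p_2,q_2,p_4,q_4$. They are still defined, and \eqref{eq:corner} and \eqref{eq:Ydot} hold for them. As in Lemma~\ref{lem:cone}, both rays are transversal to the flow far out. We have
\[
f_1=g_2=\e^{q_1v},\ \e^{-q_1v}\ \text{ respectively},\qquad g_1=\e^{-q_4u+p_4v},\qquad h_1=\e^{-\lambda u+p_4v},
\]
that is, $f_1=\e^{q_1v}$ and $g_2=1/f_1$. We follow the orbit that starts on $\Sigma_4$ with $Y_1^-=D$ large through three sectors.

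Between $\Sigma_4$ and the negative $v$-axis, $f_1$ and $h_1$ are at most $\e^{-c|v|}$ for some $c>0$, and $|\mathrm dY_1^-/\mathrm du|\le2(f_1+h_1)$. As in Lemma~\ref{lem:cone}, the orbit reaches $u=0$ with $-v=D+o(1)$.

In the quadrant $u\ge0\ge v$ we have $h_1\le\frac12$ far out, and there
\[
\left|\frac{\mathrm d}{\mathrm du}\Big(u+\frac{\e^{-q_1v}}{q_1}\Big)\right|
=\frac{|\e^{-q_1v}g_1-h_1|}{1-h_1}\le2\e^{-\lambda u}.
\]
So $u+\e^{-q_1v}/q_1$ changes by $O(1)$. The orbit stays far out and reaches $v=0$ with $u=(1+o(1))\e^{q_1D}/q_1$.

In the sector $0\le\mu v\le\lambda u$ we have $f_2\le1$ and $h_2\le\e^{-p_3u}$. Hence $v$ increases and $|\mathrm dY_2^+/\mathrm dv|\le2(\e^{-q_1v}+\e^{-p_3u})$. Thus $Y_2^+$ and $u$ change by $O(1)$, and the orbit meets $\Sigma_2$ at
\[
u=(1+o(1))\,\e^{q_1D}/q_1.
\]

The composition $(u,v,t)\mapsto(v,u,-t)$ of (S1) and (S2) preserves the hypothesis of the lemma. It shows that the backward orbit from the point of $\Sigma_4$ with $Y_4^+=D'$ meets $\Sigma_2$ at $v=(1+o(1))\e^{p_3D'}/p_3$. Since $\mu v=\lambda u$ on $\Sigma_2$, the two half-orbits join up when
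\[
p_3D'=q_1D+\log\frac{\alpha_2}{\kappa^2\beta_1}+o(1).
\]
By \eqref{eq:corner}, the return map is $P(D)=\big(q_4D'+\log(p_4/q_4)\big)/p_4$. Therefore
\[
\lim_{D\to\infty}\frac{P(D)}{D}=\frac{q_1q_4}{p_3p_4}=\frac{\beta_1(1+\alpha_2)}{\alpha_2(1+\beta_1)},
\]
and Lemma~\ref{lem:perm} settles the case $\alpha_2\ne\beta_1$. If $\alpha_2=\beta_1$, then $p_4/q_4=\kappa$ and
\[
\lim_{D\to\infty}\big(P(D)-D\big)=-\Big(\frac2{q_1}-\frac1{p_4}\Big)\log\kappa.
\]
Since $q_1<p_4$, this settles $\kappa\ne1$. If also $\kappa=1$, the ODE is reversible with respect to the line $u=v$, and $P$ is the identity.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Examples}

We apply Theorem~\ref{thm:main} to two examples with $L_\infty=0$.

\subsection{The example of Boros and Hofbauer}
The three limit cycles in \cite[Section 7]{BH} are obtained by perturbing the ODE~\eqref{eq:exp} with
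\[
(a_1,\dots,a_4)=(0,-8,10,-20),\qquad (b_1,\dots,b_4)=(0,35,20,28),
\]
whose behaviour near infinity was left undetermined. Here $p=(10,15,12,28)$ and $q=(20,18,7,20)$, so $L_\infty=0$ and
\[
M_\infty=2520\log2+1400\log\tfrac65+3000\log\tfrac7{12}+1800\log\tfrac57\approx-220.7.
\]
The system is not permanent, and large orbits spiral out to infinity.

\subsection{A threshold for the rate constants}
In the ODE~\eqref{eq:S}, the numbers $\alpha_i,\beta_i$ depend only on the exponents, whereas $\kappa$ varies with the rate constants. Take $(\alpha_1,\alpha_2,\beta_1,\beta_2)=(\frac13,2,\frac12,1)$. Then $L_\infty=0$ for all $\kappa$, the $\omega_k$ are proportional to $(1,4,2,3)$, and $M_\infty$ has the sign of $\frac{11}{12}\log\frac\kappa2+\frac34\log3$. This vanishes at $\kappa_*=2\cdot3^{-9/11}\approx0.814$, where $\tr J>0$. So the system is permanent if and only if $\kappa>\kappa_*$.

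\section{Five limit cycles}\label{sec:five}

In this section we prove Theorem~\ref{thm:five}. We compare the two halves of an orbit, in the spirit of Filippov's method for Li\'enard equations \cite{Fil}. The outermost cycle is controlled by a balance of contraction and expansion along nullclines, as for canard cycles \cite{DR}.

Up to the factor $\e^y$, the ODE~\eqref{eq:five} is the ODE~\eqref{eq:nf} with
\[
(x,y)=(u,-v),\qquad (\alpha_1,\alpha_2,\beta_1,\beta_2)=(-a,m,-b,n).
\]
Thus $A=m+1-a$ and $B=n+1-b$. Until the last step we take $\kappa=1$. We assume that $n$ is large, $a,b\in[\frac13,\frac23]$ and $\frac12\le m/n\le2$. All estimates are uniform in such $a,b,m$.

Write the ODE as $\dot x=z_1-z_2$, $\dot y=z_4-z_3$, with
\[
z_1=\e^{x+(1-b)y},\quad z_2=\e^{-ny},\quad z_3=\e^{(1-a)x+y},\quad z_4=\e^{-mx}.
\]
Its divergence is $z_1-z_3$. Further, $z_1/z_2=\e^{x+By}$ and $z_3/z_4=\e^{Ax+y}$. Let $E_a(x)=(1-\e^{-ax})/a$, and put
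\[
H=E_a(x)+E_b(y),\qquad W=\frac{\e^{-mx}}m+\frac{\e^{-ny}}n.
\]
Differentiation gives the identity on which the proof rests:
\begin{equation}\label{eq:HW}
\e^{x+y}\dot H=-\dot W=z_1z_4-z_2z_3.
\end{equation}
The right hand side is positive precisely in the half-plane
\[
\Pi=\{(B-1)y>(A-1)x\}.
\]
The boundary of $\Pi$ consists of the origin and two rays, $\Sigma^-$ in the third quadrant and $\Sigma^+$ in the first. On these rays $\dot x\dot y<0$, so the flow is transversal. It enters $\Pi$ through $\Sigma^-$ and leaves through $\Sigma^+$.

Every orbit in $\Pi$ reaches $\Sigma^+$. Indeed, $W$ decreases, so $x$ and $y$ are bounded below. Since $\dot y>0$ only if $y<-Ax$, also $y$ is bounded above, and hence so is $x$. An orbit staying in $\Pi$ would thus converge to the origin, by \eqref{eq:HW}. This is impossible, because the eigenvalues there are not real.

Let $W_*=\frac1m+\frac1n$. For $s>W_*$, let $\gamma_s$ be the orbit arc in $\overline\Pi$ from the point of $\Sigma^-$ with $W=s$ to $\Sigma^+$. Let $\varphi(s)$ be the value of $H$ at its end point. Define $\widetilde\varphi(s)$ in the same way for the backward orbit. The map $(x,y,t)\mapsto(y,x,-t)$ exchanges $(a,m)\leftrightarrow(b,n)$ and $z_1\leftrightarrow z_3$. So every statement about the forward half-orbit has a counterpart for the backward one.

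The function
\[
\Delta=\varphi-\widetilde\varphi
\]
is analytic. Its zeros correspond to the periodic orbits, and $\Delta>0$ means that the orbit moves outwards. At a zero,
\begin{equation}\label{eq:floquet}
\varphi'/\widetilde\varphi'=\exp\oint(z_1-z_3)\,\mathrm dt.
\end{equation}

The first lemma describes orbits of bounded size.

\begin{lemma}\label{lem:bounded}
Fix $s>0$ and let $n\to\infty$. Then $1-b\varphi(s)$ is bounded below by a positive constant, and
\[
s=\int_{H_0}^{\varphi(s)}(1-bH)^{-1/b}\Big(1+\frac{\log m}{m}\cdot\frac{bH}{1-bH}\Big)\mathrm dH+O(1/n),
\]
where $H_0=O(\log n/n)$ is the value of $H$ at the initial point of $\gamma_s$.
\end{lemma}
\begin{proof}
Put $\eps=\log n/n$. On $\gamma_s$ we have $W\le s$, so $x,y\ge-C\eps$ for some constant $C$. In particular, $H_0=O(\eps)$, and $0\le\mathrm dH\le2|\mathrm dW|$ by \eqref{eq:HW}. Hence $H$ changes by $O(1/n)$ on the final part of $\gamma_s$, where $W<W_*$.

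Let $\gamma'$ be the initial part, where $W\ge W_*$. On $\gamma'$ we have $x\le0$, since $x>0$ implies $y>0$ in $\overline\Pi$. Let $\ell(H)=-\frac1b\log(1-bH)$ be the inverse function of $E_b$. On $\gamma'$,
\[
y=\ell\big(H-E_a(x)\big)\ge\ell(H),\qquad s-W_*=\int_{\gamma'}\e^{x+y}\,\mathrm dH\ge\frac12\int_{\gamma'}(1-bH)^{-1/b}\,\mathrm dH.
\]
As $1/b\ge\frac32$, this keeps $1-bH$ bounded away from zero. Taylor's formula now gives
\[
\e^{x+y}=(1-bH)^{-1/b}\Big(1-x\,\frac{bH}{1-bH}\Big)+O(\eps^2)\quad\text{on }\gamma'.
\]
On $\gamma'$ we also have $z_4\ge z_2z_3/z_1=z_2\e^{by-ax}\ge z_2/2$. Hence $W/5\le\e^{-mx}/m\le W$, and
\[
x=-\frac{\log m}m+O\Big(\frac{1+|\log W|}{n}\Big).
\]
Since $\int_{\gamma'}(1+|\log W|)\,\mathrm dH\le2\int_0^s(1+|\log W|)\,\mathrm dW=O(1)$, the formula follows by integration.
\end{proof}

The second lemma describes very large orbits.

\begin{lemma}\label{lem:large}
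Let $\nu=a+bA$. For every large $n$ there are $s_n,c_n,C_n>0$ such that, for all $s\ge s_n$,
\[
\varphi(s)=\frac1b\Big(1-\frac{\log m}m\Big)+O(1/n),\qquad
c_ns^{\nu/m}\le\int_{\gamma_s}(z_3-z_1)\,\mathrm dt\le C_ns^{\nu/m}.
\]
The constant in $O(1/n)$ does not depend on $s$.
\end{lemma}
\begin{proof}
We write $O_n$ when the constant may depend on $n$. With $\xi=Ax+y$ we have
\[
z_3/z_4=\e^{\xi},\qquad z_3/z_1=\e^{-\nu x+b\xi},\qquad z_1/z_4=\e^{\nu x+(1-b)\xi}.
\]
For large $s$, the arc $\gamma_s$ starts with $\xi<-1$ and ends with $\xi>0$. We split it into three parts.

\emph{Part 1: up to the first point $Q_1$ with $\xi=-1$.} Here $x<0$ and $\dot y\ge z_4/2$, so $z_1,z_3\le2\dot y$. From $W\le s$ we get
\[
-\frac1n\log(ns)\le y\le-Ax\le\frac Am\log(ms).
\]
Hence the integrals of $z_1$ and $z_3$ are $O_n(\log s)$. By \eqref{eq:HW}, $-\mathrm dW/\mathrm dy\le2z_1\le2\e^{(1-b)y}$. As $(1-b)A/m<1$, it follows that
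\[
W(Q_1)\ge s-6(ms)^{(1-b)A/m}\ge s/2
\]
for large $s$. At $Q_1$ we have $y>-1$, so $z_2\le\e^n$. Therefore the $x$-coordinate of $Q_1$ is
\[
x_1=-\frac{\log s}m+O_n(1).
\]

\emph{Part 2: from $Q_1$ to the point $Q_2$ with $x=x_2:=-\frac1\nu\log(2A)$.} Consider the half-strip $|\xi|\le1$, $x\le x_2$, which lies in $\Pi$. In it,
\[
x+By=B\xi-(AB-1)x\ge(AB-1)|x_2|-B\ge1,
\]
so $z_1/2\le\dot x\le z_1$. On the side $\xi=-1$ we have $\dot\xi=A\dot x+\dot y>0$. On the side $\xi=1$ we have $z_3\ge2Az_1$, so $\dot\xi\le Az_1-(1-\e^{-1})z_3<0$. The orbit thus stays in the half-strip until $x=x_2$.

On this part, the integral of $z_1$ is $O_n(\log s)$. The integral of $z_3$ lies between two positive constant multiples of $\int_{x_1}^{x_2}\e^{-\nu x}\,\mathrm dx$, hence between two positive multiples of $s^{\nu/m}$ that depend only on $n$. At $Q_2$ we have $\e^{-by}=\e^{-b\xi-ax_2}/(2A)=O(1/n)$. Since $\nu=bm+O(1)$,
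\[
H(Q_2)=\frac1b+x_2+O(1/n)=\frac1b-\frac{\log m}{bm}+O(1/n).
\]

\emph{Part 3: from $Q_2$ to $\Sigma^+$.} The point $Q_2$ lies in a compact segment in $\Pi$ that does not depend on $s$. So the integrals of $z_1$ and $z_3$ over this part are $O_n(1)$. It remains to show that $H$ changes by $O(1/n)$.

We have $x+y\ge H\ge H(Q_2)\ge1$. In $\overline\Pi$ this forces $y>0$, so $x+By\ge1$ and $\dot x\ge z_1/2$. Therefore
\[
\frac{\mathrm d\xi}{\mathrm dx}\ge A-\frac{2z_3}{z_1}=A-4A\,\e^{-\nu(x-x_2)+b\xi}.
\]
On the half-line $\xi=\frac A2(x-x_2)-9$, $x\ge x_2$, the right hand side is at least $A(1-4\e^{-3})>A/2$. The orbit starts above this half-line and hence stays above it. By \eqref{eq:HW},
\[
\frac{\mathrm dH}{\mathrm dx}\le2\e^{-x-y}z_4=2\e^{-\xi-ax}\le4\e^9\,\e^{-A(x-x_2)/2}.
\]
The integral of the right hand side over $x\ge x_2$ is $O(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
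Let the parameters be as in \eqref{eq:param}, with $\theta\in[\frac32,3]$, and put $\eta=\frac{\log n}{2n}$. Then
\[
b-a=\frac{\theta\eta}4,\qquad \frac{\log n}n-\frac{\log m}m=\eta+O(1/n),\qquad \frac1n=o(\eta).
\]
We determine the sign of $\Delta$ in three ranges, for $\kappa=1$ and $n$ large, uniformly in $\theta$.

\emph{Near the origin.} By \cite[Section 4]{BHMR}, if $a_1=b_1=0$, $\tr J=0$ and $\det J>0$, the first focal value of the ODE~\eqref{eq:exp} is
\[
L_1=-\frac\pi8\cdot\frac{(b_3-b_4)\big[(a_3a_4+a_3b_4-a_4b_3)b_2-(a_3-a_4)b_3b_4\big]}{b_2\sqrt{\det J}},
\]
and the origin is asymptotically stable if $L_1<0$. For the ODE~\eqref{eq:nf} with $\kappa=1$, divided by $\e^{u-\beta_1v}$, this becomes
\[
L_1=-\frac\pi8\cdot\frac{\alpha_1\alpha_2B-\beta_1\beta_2A}{B\sqrt{AB-1}}.
\]
In our case the numerator is $bnA-amB=(b-a)mn+O(n)>0$. Hence $\Delta(s_1)<0$ for $s_1\in(W_*,2)$ close to $W_*$.

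\emph{Orbits of bounded size.} Fix $s>0$ and put $T=1+s/2$. Apply Lemma~\ref{lem:bounded} to both half-orbits, noting that $H_0$ is the same for both. It shows that $\varphi(s)$ and $\widetilde\varphi(s)$ equal $2(1-1/T)+O(\eta)$. We subtract the two formulas and expand to first order. With $t=(1-H/2)^{-1}$ we have, at $b=\frac12$,
\[
(1-bH)^{-1/b}\,\mathrm dH=2\,\mathrm dt,\qquad \frac{bH}{1-bH}=t-1,\qquad
\frac{\partial}{\partial b}\log(1-bH)^{-1/b}=4(t-1-\log t).
\]
The result is
\begin{align*}
T^2\Delta(s)&=2\eta\int_1^T\big[(t-1)-\theta(t-1-\log t)\big]\,\mathrm dt+O(1/n)\\
&=\eta\big[(1-\theta)(T-1)^2+2\theta(T\log T-T+1)\big]+O(1/n).
\end{align*}
For $s=2$, the last bracket is $1-(3-4\log2)\theta>0.3$. For $s=40$, it is $400-(440-42\log21)\theta<400-312\theta\le-68$. Hence $\Delta(2)>0>\Delta(40)$.

\emph{Very large orbits.} By Lemma~\ref{lem:large}, applied to both half-orbits,
\begin{equation}\label{eq:far}
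\Delta(s)=(2-\theta)\eta+O(1/n)
\end{equation}
for all sufficiently large $s$. The divergence integral is negative and of order $s^{(a+bA)/m}$ over the forward half. Over the backward half it is positive and of order $s^{(b+aB)/n}$. The exponents satisfy
\[
\frac{a+bA}m-\frac{b+aB}n=b-a+(a+b-ab)\Big(\frac1m-\frac1n\Big)=\frac{\theta\eta}4+O(1/n)>0.
\]

Now fix $n$. Then fix $s_*>40$ so large that, for all $\theta\in[\frac32,3]$, the estimate \eqref{eq:far} holds at $s_*$ and the two divergence integrals have a negative sum. By \eqref{eq:far}, $\Delta(s_*)$ is positive for $\theta=\frac32$ and negative for $\theta=3$. Choose $\theta$ with $\Delta(s_*)=0$. By \eqref{eq:floquet}, $\Delta'(s_*)<0$. So there are $s_4\in(40,s_*)$ and $s_5>s_*$ with $\Delta(s_4)>0>\Delta(s_5)$.

Finally, decrease $\kappa$ slightly from $1$. The rays $\Sigma^\pm$ remain transversal, and we keep the same coordinates on them. The function $\Delta$ remains defined and analytic on $(W_*,s_5]$, and its signs at $s_1,2,40,s_4,s_5$ are unchanged. The origin becomes an unstable focus, so $\Delta(s_0)>0$ for some $s_0<s_1$. The signs of $\Delta$ at
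\[
s_0<s_1<2<40<s_4<s_5
\]
are now $+,-,+,-,+,-$. By analyticity, $\Delta$ has five isolated zeros at which it changes sign. These are five limit cycles, and the three where the sign changes from $+$ to $-$ are asymptotically stable. The six strict inequalities, and the transversality on $[s_0,s_5]$, persist under small changes of all the parameters.
\end{proof}

We do not know whether five is the largest possible number of limit cycles of a planar S-system. The systems just constructed have $\alpha_1<0$, so they are not permanent, by Theorem~\ref{thm:BH} (iii). Whether a permanent planar S-system can have more than three limit cycles also remains open.

\end{document}
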